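\documentclass[12pt,a4paper]{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sign}{sign}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\ci}{{\rm i}}
\newcommand{\rme}{{\rm e}}
\newcommand{\rmd}{{\rm d}}
\newcommand{\vep}{\varepsilon}
\newcommand{\norm}[1]{\Vert #1\Vert}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\uom}{\underline{\omega}}
\newcommand{\tW}{\tilde{W}}
\newcommand{\omt}{\tilde{\Omega}}
\newcommand{\Ctot}{\mathcal{C}}
\newcommand{\Cdiss}{\mathcal{C}_{\rm diss}}
\newcommand{\Heff}{H_{\rm eff}}
\newcommand{\Idiss}{I_{\rm diss}}
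\newcommand{\Ieff}{I_{\rm eff}}
\newcommand{\Lferm}{L^2_{\rm ferm}}
\newcommand{\Lherm}{L^2_{\mathbb H}}

\title{A short proof of global well-posedness for the homogeneous
Hubbard-Boltzmann equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The Hubbard-Boltzmann equation governs the $2\times2$ Wigner matrix of weakly
interacting spin-$\frac12$ fermions on $\Z^d$.  Besides a dissipative collision
integral, it contains a spin rotation whose generator is a principal value
integral and may be unbounded.  Lukkarinen, Mei and Spohn proved that the
spatially homogeneous equation is globally well-posed in the class $0\le W\le1$,
and that it conserves energy and spin.  We give a short, self-contained proof of
their theorem.  The loss term and the rotation are merged into one complex
coefficient, and the solution is obtained for all times at once as the fixed
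point of a contraction.  No regularized evolution, truncation or smoothing of
the data is needed.  One of the three original assumptions on the dispersion
relation becomes superfluous.  The argument also covers nearest neighbor hopping
in dimension $d=2$, where that assumption fails.
\end{abstract}

\section{Introduction}\label{sec:intro}

Kinetic equations for weakly interacting quantum particles go back to Nordheim
\cite{Nord} and Peierls \cite{Pei}.  For fermions without spin, the Cauchy
problem was solved by Dolbeault \cite{Dol}; see also \cite{Lions}.  For the
electrons of the Hubbard model the unknown becomes a matrix, and the equation
acquires a term which rotates the spin.  This Hubbard-Boltzmann equation was
derived formally in \cite{FLMS} and studied numerically in \cite{FMS,LuMendl}.
Its global well-posedness in the spatially homogeneous case is a theorem of
Lukkarinen, Mei and Spohn \cite{LMS}, reviewed in \cite{Luk}.  Related results
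concern a continuum equation without the rotation \cite{Ark} and scalar
equations on finite lattices \cite{LPV}.  We know of no second proof of the
theorem of \cite{LMS}, and the purpose of this note is to give a simpler one.

The unknown is a Hermitian $2\times2$ matrix $W(t,k)$, with $t\ge0$ and
$k\in\T^d=\R^d/\Z^d$, subject to the \emph{Fermi constraint} $0\le W\le1$.  The
equation is
\begin{align}\label{eq:HB}
 \partial_tW=\Ctot[W]:=\Cdiss[W]-\ci\,[\Heff[W],W]\,,\qquad W(0)=W_0\,.
\end{align}
Given a dispersion relation $\omega:\T^d\to\R$, the two terms are formally
defined by
\begin{align}
 \Cdiss[W](k_1)&=\pi\int\rmd k_2\rmd k_3\rmd k_4\,
   \delta(k_1+k_2-k_3-k_4)\,\delta(\uom)\,\Idiss\,,\label{eq:formalC}\\
 \Heff[W](k_1)&=\text{p.v.}\!\int\rmd k_2\rmd k_3\rmd k_4\,
   \delta(k_1+k_2-k_3-k_4)\,\frac1{\uom}\,\Ieff\,,\label{eq:formalH}
\end{align}
with the integrands
\begin{align}
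 \Idiss&:=\tW_1W_3J[\tW_2W_4]+J[W_4\tW_2]W_3\tW_1
   -W_1\tW_3J[W_2\tW_4]-J[\tW_4W_2]\tW_3W_1\,,\label{eq:Idiss}\\
 \Ieff&:=-\tfrac12\bigl(W_3J[\tW_2W_4]+J[W_4\tW_2]W_3
   +\tW_3J[W_2\tW_4]+J[\tW_4W_2]\tW_3\bigr)\,.\label{eq:Ieff}
\end{align}
Here $f_i:=f(k_i)$ for any function $f$ on $\T^d$ and $i=1,2,3,4$, and
\begin{align*}
 \uom:=\omega_1+\omega_2-\omega_3-\omega_4\,,\qquad \tW:=1-W\,,\qquad
 J[M]:=(\tr M)1-M\,.
\end{align*}

The main obstacle is that $\Heff[W]$ is only known to lie in $L^2$, so that the
usual Picard iteration does not apply.  The proof in \cite{LMS} therefore passes
through several auxiliary problems.  It first realizes $\delta(\uom)$ as a
family of singular measures.  It then regularizes $\Heff$, truncates the
nonlinearity by functional calculus, solves the resulting equation locally for
continuous data, and continues the solution in time.  A matrix inequality shows
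that the truncation is inactive.  Finally, the regularization of $\Heff$ and a
smoothing of $W_0$ are removed by comparing the unitary propagators of different
approximations.

We work directly with (\ref{eq:HB}).  The kernels $\pi\delta(\uom)$ and
$-\text{p.v.}\,1/\uom$ are the real and imaginary parts of $1/(0^++\ci\uom)$,
and this allows us to write
\begin{align}\label{eq:form}
 \Ctot[W]=G[W]-A[W]\,W-W\,A[W]^*\,,\qquad 0\le G[W]\le A[W]+A[W]^*\,,
\end{align}
where $G$ and $A$ are Lipschitz maps in the $L^2$-norm.  If $G$ and $A$ are
frozen, what remains is a linear ordinary differential equation for each $k$.
By the inequalities in (\ref{eq:form}), it preserves the Fermi constraint and
does not increase distances, however large $A$ may be.  Hence the map which
sends a trial function to the solution of the frozen equation is a contraction,
and its fixed point solves (\ref{eq:HB}).

Since no upper bound on $A+A^*$ is used, we can drop the assumption of
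\cite{LMS} which makes the collision rate bounded.  As a by-product we can treat
the nearest neighbor Hubbard model for all $d\ge2$.  The result of \cite{LMS}
requires $d\ge3$, and the case $d=2$ appears to be new.

Several ingredients are borrowed, although all of them are proved below.  From
\cite{LMS} come the Cauchy--Schwarz argument in Lemma \ref{th:bilinear} (their
Lemma 5.2), the use of Duhamel's formula and of the symmetry
$W\leftrightarrow\tW$ for the Fermi constraint (where they follow \cite{Dol}),
the $L^2$-estimate which they use for uniqueness, and the symmetrization behind
the conservation laws.  The factorization of the integrands in
Sec.~\ref{sec:algebra} is a coordinate-free version of formulas which Lu and
Mendl \cite[Sec.~3.1]{LuMendl} obtained with Pauli matrices for numerical
purposes.  Freezing coefficients is a classical device, as is the idea that a
one-sided Lipschitz bound can replace a two-sided one; see for instance
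\cite{Martin}.  The simplification comes from the form (\ref{eq:form}), in which
the uniqueness estimate also yields existence.

The results are stated in Sec.~\ref{sec:main}.  We derive (\ref{eq:form}) in
Secs.~\ref{sec:algebra} and \ref{sec:L2}, solve the frozen equation in
Sec.~\ref{sec:linear}, and conclude in Sec.~\ref{sec:proof}.  These four
sections contain the whole proof of well-posedness under the assumptions of
\cite{LMS}.  Appendix \ref{sec:equiv} checks that the different definitions of
the collision integrals given in \cite{LMS} agree with the one used here.
Appendix \ref{sec:nn} treats nearest neighbor hopping.

\section{Main results}\label{sec:main}

The torus carries the Lebesgue measure of total mass one.  Consider the
following conditions on $\omega$, of which the first three are those of
\cite{LMS}.
\begin{itemize}
\item[(DR1)] $\omega$ is continuous on $\T^d$ and even.
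\item[(DR2)] The propagator
$p_t(x):=\int_{\T^d}\rmd k\,\rme^{\ci2\pi x\cdot k-\ci t\omega(k)}$, $x\in\Z^d$,
satisfies $\int_\R\rmd t\,\norm{p_t}_3^3<\infty$.
\item[(DR3)] For $\sigma\in\{-1,1\}^4$ put
\begin{align*}
 \omt(k_1,k_2,k_3;\sigma):=\sigma_1\omega(k_1)+\sigma_2\omega(k_2)
 +\sigma_3\omega(k_3)+\sigma_4\omega(k_1+k_2-k_3)\,.
\end{align*}
Let $\Omega_1,\dots,\Omega_4$ be the values of $\omt(\,\cdot\,;\sigma)$ at
$(k_1,k_2,k_3)$, $(k_1,k_2',k_3)$, $(k_1',k_2',k_3')$ and $(k_1',k_2,k_3')$, in
this order.  Then, for every $\sigma$, the function
\begin{align*}
 \mathcal G(s;\sigma):=\int_{(\T^d)^6}\rmd^3k\,\rmd^3k'\,
 \rme^{\ci(s_1\Omega_1+\dots+s_4\Omega_4)}
\end{align*}
is integrable over $s\in\R^4$.
\item[(DR4)] There is a constant $C$ such that $|p_t(x)|\le C|t|^{-2/3}$ for all
$x$ and all $t\ne0$.
\end{itemize}

\begin{assumption}\label{th:ass}
The function $\omega$ satisfies {\rm(DR1)} and at least one of {\rm(DR3)} and
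{\rm(DR4)}.
\end{assumption}

The alternative (DR4) serves only for the application in Appendix \ref{sec:nn},
and a reader interested in the theorem of \cite{LMS} may ignore it.

We use the Hilbert--Schmidt norm for matrices, and $\norm{\cdot}_2$ denotes the
corresponding norm of $L^2=L^2(\T^d,\C^{2\times2})$.  Let $\Lherm$ be the real
subspace of Hermitian valued functions, and
\begin{align*}
 \Lferm:=\{W\in\Lherm : 0\le W(k)\le1\text{ for almost every }k\}\,.
\end{align*}
This is a closed and bounded subset of $L^2$.  If $W\in\Lferm$, then the entries
of $W$ are bounded by $1$, and multiplication by $W$ from either side does not
increase the $L^2$-norm.  Time derivatives are taken in $L^2$.

For a bounded Borel function $\varphi:\R\to\C$ and a bounded function $F$ of
$k_1,\dots,k_4$ we abbreviate
\begin{align*}
 \av{F}_\varphi(k_1):=\int_{(\T^d)^2}\rmd k_2\rmd k_3\,\varphi(\uom)\,F\,,
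 \qquad\text{where }k_4:=k_1+k_2-k_3\,.
\end{align*}
For $\vep>0$ we approximate $\pi\delta(x)$ and $\text{p.v.}\,1/x$ by
\begin{align*}
 \rho_\vep(x):=\frac{\vep}{x^2+\vep^2}\,,\qquad
 \eta_\vep(x):=\frac{x}{x^2+\vep^2}\,,
\end{align*}
and set $\Cdiss^\vep[W]:=\av{\Idiss}_{\rho_\vep}$ and
$\Heff^\vep[W]:=\av{\Ieff}_{\eta_\vep}$.  These are ordinary Lebesgue integrals,
and they do not depend on the representative of $W$.  The first theorem defines
the collision operator.

\begin{theorem}\label{th:def}
Under Assumption \ref{th:ass}, the limits
\begin{align*}
 \Cdiss[W]:=\lim_{\vep\to0^+}\Cdiss^\vep[W]\,,\qquad
 \Heff[W]:=\lim_{\vep\to0^+}\Heff^\vep[W]
\end{align*}
exist in $\Lherm$ for every $W\in\Lferm$.
\end{theorem}

The second theorem relates this definition to the formal expressions
(\ref{eq:formalC}) and (\ref{eq:formalH}).  It is not used in the construction
of solutions.

\begin{theorem}\label{th:equiv}
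{\rm(a)} Let $\psi_\vep(x):=1/x$ for $|x|\ge\vep$ and $\psi_\vep(x):=0$
otherwise.  Under Assumption \ref{th:ass}, $\av{\Ieff}_{\psi_\vep}\to\Heff[W]$ in
$L^2$ as $\vep\to0^+$, for every $W\in\Lferm$.  In particular, the convergence
holds almost everywhere along a sequence $\vep_n\to0^+$.

{\rm(b)} Suppose {\rm(DR1)} and {\rm(DR2)} hold.  For every $k_1$ there is a
finite positive regular Borel measure $\nu_{k_1}$ on $(\T^d)^3$ such that
$\pi\int\rmd\nu_{k_1}F=\lim_{\vep\to0^+}\av F_{\rho_\vep}(k_1)$ for all
continuous $F(k_2,k_3,k_4)$.  If $f,g,h\in L^\infty(\T^d)$ are the $L^2$-limits
of uniformly bounded sequences $f^n,g^n,h^n$ of continuous functions, then
\begin{align}\label{eq:twolimits}
 \lim_{n\to\infty}\pi\int\rmd\nu_{k_1}\,f^n_2\,g^n_3\,h^n_4
 =\lim_{\vep\to0^+}\av{f_2\,g_3\,h_4}_{\rho_\vep}\,,
\end{align}
and both limits exist in $L^2(\rmd k_1)$.
\end{theorem}

In \cite{LMS}, $\Heff$ is defined as in Theorem \ref{th:def}, and $\Cdiss$ is
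defined by expanding $\Idiss$ in matrix entries and using the left hand side of
(\ref{eq:twolimits}) for each term.  Thus, when (DR1)--(DR3) hold, our operators
are theirs, and the next theorem contains their main result
\cite[Theorem 2.4]{LMS}.

\begin{theorem}\label{th:main}
Suppose Assumption \ref{th:ass} holds.  For every $W_0\in\Lferm$, equation
(\ref{eq:HB}) has exactly one solution $W\in C^1([0,\infty),\Lferm)$.  There is
a constant $L$, depending only on $\omega$, such that any two solutions satisfy
\begin{align}\label{eq:stability}
 \norm{W(t)-W'(t)}_2\le\rme^{Lt}\norm{W_0-W_0'}_2\,,\qquad t\ge0\,.
\end{align}
The total energy $\int\rmd k\,\omega(k)\tr W(t,k)$ and the total spin matrix
$\int\rmd k\,W(t,k)$ are independent of $t$.
\end{theorem}

\section{Basic properties of the collision operator}\label{sec:algebra}

This section is algebraic.  We fix $W\in\Lferm$ and $\vep>0$, and write
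$\Ctot^\vep[W]:=\Cdiss^\vep[W]-\ci[\Heff^\vep[W],W]$.

Let $\Gamma:=\{k\in(\T^d)^4:k_1+k_2=k_3+k_4\}$ with its normalized Haar measure.
Any three of the $k_i$ are coordinates on $\Gamma$ in which this is the Lebesgue
measure, and hence $\int\rmd k_1\av F_\varphi=\int_\Gamma\varphi(\uom)F$.  The
measure is invariant under the swaps
\begin{align}\label{eq:swaps}
 k_1\leftrightarrow k_2\,,\qquad k_3\leftrightarrow k_4\,,\qquad
 (k_1,k_2)\leftrightarrow(k_3,k_4)\,.
\end{align}
The first two preserve $\uom$, and the third reverses its sign.  The second one
fixes $k_1$, and so it also leaves $\av F_\varphi$ unchanged.

For a $2\times2$ matrix $X$, the matrix $J[X]$ is its adjugate.  Therefore
$J[XY]=J[Y]J[X]$ and $XJ[X]=J[X]X=(\det X)1$.  Since $J$ is linear, polarization
gives
\begin{align}\label{eq:polar}
 XJ[Y]+YJ[X]=J[X]Y+J[Y]X=\beta(X,Y)\,1\,,
\end{align}
where $\beta(X,Y):=\tr(XJ[Y])=\tr X\tr Y-\tr(XY)$.  If $X,Y\ge0$, then
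$J[Y]\ge0$, because $J$ exchanges the two eigenvalues, and so $\beta(X,Y)\ge0$.
Put $\beta_{ij}:=\beta(W_i,W_j)$, $\tilde\beta_{ij}:=\beta(\tW_i,\tW_j)$, and
\begin{align*}
 P:=\tfrac12\beta_{34}\,J[\tW_2]\ge0\,,\qquad
 Q:=\tfrac12\tilde\beta_{34}\,J[W_2]\ge0\,.
\end{align*}
As $J[\tW_2]=1-J[W_2]$ and $\tilde\beta_{34}=2-\tr W_3-\tr W_4+\beta_{34}$, the
cubic terms cancel in the sum:
\begin{align}\label{eq:quadratic}
 P+Q=\tfrac12\beta_{34}\,1+\tfrac12(2-\tr W_3-\tr W_4)\,J[W_2]\,.
\end{align}
Finally, with $\zeta_\vep(x):=\rho_\vep(x)-\ci\eta_\vep(x)=1/(\vep+\ci x)$, define
\begin{align*}
 G^\vep[W]:=2\av P_{\rho_\vep}\,,\qquad A^\vep[W]:=\av{P+Q}_{\zeta_\vep}\,.
\end{align*}

\begin{lemma}\label{th:form}
Let $D^\vep:=\av{P+Q}_{\rho_\vep}$, and omit the argument $W$.  Then $D^\vep$ and
$\Heff^\vep$ are Hermitian, and
\begin{align*}
 A^\vep=D^\vep+\ci\Heff^\vep\,,\qquad
 \Cdiss^\vep=G^\vep-D^\vep W-WD^\vep\,,\qquad 0\le G^\vep\le2D^\vep\,.
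\end{align*}
\end{lemma}

\begin{proof}
We have $W_3J[\tW_2W_4]=W_3J[W_4]J[\tW_2]$ and
$J[W_4\tW_2]W_3=J[\tW_2]J[W_4]W_3$.  By (\ref{eq:polar}), averaging over
$k_3\leftrightarrow k_4$ turns each of them into $P$.  The same expressions with
$W$ and $\tW$ exchanged turn into $Q$.  Hence, for every $\varphi$,
\begin{align}\label{eq:reduced}
 \av{\Idiss}_\varphi=\av{\tW_1P+P\tW_1-W_1Q-QW_1}_\varphi\,,\qquad
 \av{\Ieff}_\varphi=-\av{P+Q}_\varphi\,.
\end{align}
This proves the identities.  The remaining claims follow from $P,Q\ge0$ and
$\rho_\vep\ge0$.
\end{proof}

\begin{lemma}\label{th:conservation}
We have $\int\rmd k\,\Ctot^\vep[W]=0$, and
$\int\rmd k\,\omega\tr\Ctot^\vep[W]\to0$ as $\vep\to0^+$.
\end{lemma}

\begin{proof}
By (\ref{eq:reduced}), $\Ctot^\vep[W]=\av X_{\rho_\vep}+\ci\av Y_{\eta_\vep}$,
where $X:=\tW_1P+P\tW_1-W_1Q-QW_1$ and $Y:=[P+Q,W_1]$.  By (\ref{eq:quadratic}),
\begin{align*}
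 Y=\tfrac12(2-\tr W_3-\tr W_4)\,[W_1,W_2]\,.
\end{align*}
This is traceless and odd under $k_1\leftrightarrow k_2$, so it contributes to
neither integral.

Put $E:=\tilde\beta_{12}\beta_{34}-\beta_{12}\tilde\beta_{34}$.  Then $\tr X=E$,
and by (\ref{eq:polar}) the average of $X$ over $k_1\leftrightarrow k_2$ equals
$\frac12E\,1$.  The function $E$ is even under the first two swaps in
(\ref{eq:swaps}) and odd under the third, while $\rho_\vep(\uom)$ is even under
all three.  Therefore
\begin{align*}
 \int_\Gamma\rho_\vep(\uom)X=\frac12\int_\Gamma\rho_\vep(\uom)E\,1=0\,,\qquad
 \int_\Gamma\rho_\vep(\uom)\,\omega_1\tr X
 =\frac14\int_\Gamma\uom\,\rho_\vep(\uom)\,E\,.
\end{align*}
The last integral tends to zero by dominated convergence, since
$|x\rho_\vep(x)|\le\frac12$ and $x\rho_\vep(x)\to0$ for every $x\in\R$.
\end{proof}

\section{$L^2$-continuity of the coefficients}\label{sec:L2}

The conditions (DR3) and (DR4) enter only through the following lemma.  For
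$\chi\in L^1(\R)\cap L^\infty(\R)$ we write
$\hat\chi(x):=\int_\R\rmd s\,\chi(s)\rme^{\ci sx}$.

\begin{lemma}\label{th:bilinear}
Under Assumption \ref{th:ass} there is a constant $C$ such that, for distinct
$i,j\in\{2,3,4\}$ and all $f,g\in L^\infty(\T^d)$,
\begin{align}\label{eq:bilinear}
 \norm{\av{f_i\,g_j}_{\hat\chi}}_2\le C\norm\chi_\infty\norm f_2\norm g_2\,.
\end{align}
If the functions $\chi_n\in L^1\cap L^\infty$ are uniformly bounded and tend to
zero pointwise, then $\av{f_i\,g_j}_{\hat\chi_n}\to0$ in $L^2$.
\end{lemma}

\begin{proof}
We assume (DR3) here and leave the case (DR4) to Appendix \ref{sec:nn}.  By the
symmetry $k_3\leftrightarrow k_4$ it suffices to consider $(i,j)=(2,3)$ and
$(i,j)=(3,4)$.  In the first case, $\uom=\omt(k_1,k_2,k_3;\sigma)$ with
$\sigma=(1,1,-1,-1)$.  In the second, since $\omega$ is even,
$\uom=\omt(k_1,-k_3,k_4;\sigma)$ with $\sigma=(1,-1,-1,1)$.  After renaming the
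integration variables, and reflecting $f$ in the second case, the function to be
estimated is $k_1\mapsto\int\rmd k_3\,(Tf)(k_1,k_3)\,g(k_3)$, where
\begin{align*}
 (Tf)(k_1,k_3):=\int\rmd k_2\,
 \hat\chi\bigl(\omt(k_1,k_2,k_3;\sigma)\bigr)f(k_2)\,.
\end{align*}
By the Cauchy--Schwarz inequality its norm is at most
$\norm T\norm f_2\norm g_2$, where $\norm T$ is the operator norm of
$T:L^2(\T^d)\to L^2((\T^d)^2)$.  Bounding the norm of $T^*T$ by its
Hilbert--Schmidt norm, and using Fubini's theorem, we get
\begin{align*}
 \norm T^4\le\norm{T^*T}_{\rm HS}^2
 &=\int\rmd^3k\,\rmd^3k'\,\hat\chi(\Omega_1)\,\overline{\hat\chi(\Omega_2)}\,
   \hat\chi(\Omega_3)\,\overline{\hat\chi(\Omega_4)}\\
 &=\int_{\R^4}\rmd s\,\chi(s_1)\,\overline{\chi(-s_2)}\,\chi(s_3)\,
   \overline{\chi(-s_4)}\,\mathcal G(s;\sigma)\,.
\end{align*}
As $\mathcal G$ is integrable, this gives (\ref{eq:bilinear}), and dominated
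convergence gives the second claim.
\end{proof}

\begin{proposition}\label{th:coefficients}
Under Assumption \ref{th:ass}, the $L^2$-limits
$G[W]:=\lim_{\vep\to0^+}G^\vep[W]$ and $A[W]:=\lim_{\vep\to0^+}A^\vep[W]$ exist
for every $W\in\Lferm$.  There is $L>0$ such that, for all $W,W'\in\Lferm$,
\begin{align}\label{eq:Lipschitz}
 \norm{G[W]-G[W']}_2+2\norm{A[W]-A[W']}_2\le L\norm{W-W'}_2\,.
\end{align}
\end{proposition}

\begin{proof}
The kernels $\zeta_\vep$ and $\rho_\vep$ are of the form $\hat\chi_\vep$, with
$\chi_\vep(s)=\mathbf 1(s<0)\,\rme^{\vep s}$ and
$\chi_\vep(s)=\frac12\rme^{-\vep|s|}$, respectively.  In both cases
$|\chi_\vep|\le1$, and $\chi_\vep$ converges pointwise as $\vep\to0^+$.  Apply
Lemma \ref{th:bilinear} to $\chi_{\vep_n}-\chi_{\vep_n'}$ for arbitrary
sequences $\vep_n,\vep_n'\to0^+$.  By the Cauchy criterion,
$\av{f_ig_j}_{\zeta_\vep}$ and $\av{f_ig_j}_{\rho_\vep}$ converge in $L^2$.
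Their norms are at most $C\norm f_2\norm g_2$ for all $\vep$.

By (\ref{eq:quadratic}), each entry of $A^\vep[W]$ is a fixed linear combination
of terms $\av{f_ig_j}_{\zeta_\vep}$ with $i\ne j$, in which $f$ and $g$ are
entries of $W$ or the constant $1$.  Hence $A^\vep[W]$ converges, and by
bilinearity $A^\vep$ is Lipschitz on $\Lferm$, uniformly in $\vep$.

Likewise, each entry of $G^\vep[W]$ is a fixed linear combination of terms
$\av{f_2g_3h_4}_{\rho_\vep}$.  Here we use that $\rho_\vep\ge0$.  If
$|f|,|g|\le1$, then by (\ref{eq:bilinear})
\begin{align}\label{eq:cubic}
 \norm{\av{f_2\,g_3\,h_4}_{\rho_\vep}}_2
 \le\norm{\av{1\cdot|h_4|}_{\rho_\vep}}_2\le C\norm h_2\,,
\end{align}
and the same holds with the roles of $f,g,h$ permuted.  By trilinearity,
$G^\vep$ is Lipschitz on $\Lferm$, uniformly in $\vep$.  If
$h(k)=\rme^{\ci2\pi x\cdot k}$ with $x\in\Z^d$, then $h_4=h_1h_2\bar h_3$ on
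$\Gamma$, and so
\begin{align*}
 \av{f_2\,g_3\,h_4}_{\rho_\vep}=h\,\av{(fh)_2\,(g\bar h)_3}_{\rho_\vep}\,,
\end{align*}
which converges by the first paragraph.  Trigonometric polynomials are dense in
$L^2(\T^d)$, so (\ref{eq:cubic}) extends the convergence to all bounded $h$.
Thus $G^\vep[W]$ converges, and the Lipschitz bounds pass to the limit.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:def}]
By Lemma \ref{th:form}, $D^\vep$ and $\Heff^\vep$ are the real and imaginary
parts of the matrix $A^\vep$, so they converge in $\Lherm$.  Since $W$ is
bounded, $\Cdiss^\vep=G^\vep-D^\vep W-WD^\vep$ converges as well.
\end{proof}

For the same reason $\Ctot^\vep[W]\to\Ctot[W]$ in $L^2$.  Matrix inequalities
which hold almost everywhere are preserved by $L^2$-limits.  Hence Lemmas
\ref{th:form} and \ref{th:conservation} show that every $W\in\Lferm$ satisfies
(\ref{eq:form}) and
\begin{align}\label{eq:conserved}
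 \int\rmd k\,\Ctot[W]=0\,,\qquad\int\rmd k\,\omega\tr\Ctot[W]=0\,.
\end{align}

\section{The linear initial value problem}\label{sec:linear}

We now regard $G$ and $A$ as given functions of time.

\begin{lemma}\label{th:linear}
Suppose that $G,A\in C([0,\infty),L^2)$ satisfy $0\le G(t)\le A(t)+A(t)^*$ almost
everywhere, for each $t$.  Then for every $W_0\in\Lferm$ there is a unique
$W\in C^1([0,\infty),\Lferm)$ with
\begin{align}\label{eq:linear}
 \partial_tW=G-AW-WA^*\,,\qquad W(0)=W_0\,.
\end{align}
If $W'$ is the solution for another such triple $G',A',W_0'$, then
\begin{align}\label{eq:difference}
 \norm{W(t)-W'(t)}_2\le\norm{W_0-W_0'}_2
 +\int_0^t\rmd s\,\bigl(\norm{G(s)-G'(s)}_2+2\norm{A(s)-A'(s)}_2\bigr)\,.
\end{align}
\end{lemma}

\begin{proof}
Choose versions of $G$ and $A$ which are jointly measurable in $(t,k)$.  By
Fubini's theorem, almost every $k$ has the following properties: $G(\cdot,k)$
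and $A(\cdot,k)$ are locally integrable, they satisfy the assumed inequalities
for almost every $t$, and $0\le W_0(k)\le1$.  For such $k$, (\ref{eq:linear}) is
a linear ordinary differential equation.  Let $U(t,s)$ be the fundamental matrix
defined by $\partial_tU(t,s)=-A(t)U(t,s)$ and $U(s,s)=1$.  It is given by the
Dyson series, and hence it is measurable also in $k$.  The unique locally
absolutely continuous solution is
\begin{align*}
 W(t)=U(t,0)\,W_0\,U(t,0)^*+\int_0^t\rmd s\,U(t,s)\,G(s)\,U(t,s)^*\ge0\,.
\end{align*}
The matrix $1-W$ solves the same equation with $G$ replaced by $A+A^*-G\ge0$ and
$W_0$ replaced by $1-W_0\ge0$.  Hence $1-W(t)\ge0$ as well, and $W(t)\in\Lferm$.

Let $F(t)$ denote the right hand side of (\ref{eq:linear}).  Since $W(t,k)$ is
bounded and is continuous in $t$, dominated convergence shows that
\begin{align*}
 \norm{A(t)W(t)-A(s)W(s)}_2\le\norm{A(t)-A(s)}_2+\norm{A(s)(W(t)-W(s))}_2\to0
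\end{align*}
as $t\to s$.  Thus $F\in C([0,\infty),L^2)$.  By Fubini's theorem the identity
$W(t)=W_0+\int_0^t\rmd s\,F(s)$ holds in $L^2$, and so $W$ is of class $C^1$.

Now let $W,W'\in C^1([0,\infty),\Lferm)$ be any solutions for the two triples.
The bounded Hermitian function $\Delta:=W-W'$ satisfies
\begin{align*}
 \partial_t\Delta=-A\Delta-\Delta A^*+R\,,\qquad
 R:=G-G'-(A-A')W'-W'(A-A')^*\,.
\end{align*}
Because $A+A^*\ge0$,
\begin{align*}
 \tfrac12\partial_t\norm\Delta_2^2
 =-\int\rmd k\,\tr\bigl(\Delta(A+A^*)\Delta\bigr)+\int\rmd k\,\tr(\Delta R)
 \le\norm\Delta_2\norm R_2\,.
\end{align*}
Hence $\partial_t(\norm\Delta_2^2+\tau)^{1/2}\le\norm R_2
\le\norm{G-G'}_2+2\norm{A-A'}_2$ for every $\tau>0$.  Integrating and letting
$\tau\to0^+$ gives (\ref{eq:difference}), which includes uniqueness.
\end{proof}

\section{Proof of Theorem \ref{th:main}}\label{sec:proof}

Let $L$ be the constant in (\ref{eq:Lipschitz}).  Since $\Lferm$ is closed and
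bounded, the set $\mathcal X:=C([0,\infty),\Lferm)$ is a complete metric space
with the distance
\begin{align*}
 {\rm dist}(V,V'):=\sup_{t\ge0}\,\rme^{-2Lt}\norm{V(t)-V'(t)}_2\,.
\end{align*}
Fix $W_0\in\Lferm$.  For $V\in\mathcal X$, the coefficients $G[V(t)]$ and
$A[V(t)]$ satisfy the hypotheses of Lemma \ref{th:linear}, by (\ref{eq:form})
and (\ref{eq:Lipschitz}).  Let $\Phi V\in\mathcal X$ be the corresponding
solution of (\ref{eq:linear}).  By (\ref{eq:difference}) and
(\ref{eq:Lipschitz}),
\begin{align*}
 \norm{\Phi V(t)-\Phi V'(t)}_2\le L\int_0^t\rmd s\,\norm{V(s)-V'(s)}_2
 \le\tfrac12\,\rme^{2Lt}\,{\rm dist}(V,V')\,.
\end{align*}
So $\Phi$ is a contraction, and it has a fixed point $W$.  This $W$ belongs to
$C^1([0,\infty),\Lferm)$ by Lemma \ref{th:linear}, and it solves (\ref{eq:HB})
by (\ref{eq:form}).

Conversely, every solution of (\ref{eq:HB}) in this class solves
(\ref{eq:linear}) with its own coefficients.  For two solutions,
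(\ref{eq:difference}) and (\ref{eq:Lipschitz}) therefore give
\begin{align*}
 \norm{W(t)-W'(t)}_2\le\norm{W_0-W_0'}_2+L\int_0^t\rmd s\,\norm{W(s)-W'(s)}_2\,.
\end{align*}
Gr\"onwall's lemma yields (\ref{eq:stability}), and with it uniqueness.
Finally, the energy and the spin matrix are bounded linear functions of
$W\in L^2$, and their time derivatives vanish by (\ref{eq:conserved}). \qed

\appendix

\section{Other definitions of the collision integrals}\label{sec:equiv}

We prove here Theorem \ref{th:equiv}.  The argument condenses parts of Secs.~3
and 5 of \cite{LMS}.  For $f\in L^2(\T^d)$ and $x\in\Z^d$ we write
$\check f(x):=\int\rmd k\,\rme^{\ci2\pi x\cdot k}f(k)$.

\begin{proof}[Proof of Theorem \ref{th:equiv}(a)]
By (\ref{eq:reduced}) and (\ref{eq:quadratic}), it suffices to show that
$\av{f_ig_j}_{\psi_{\vep_n}-\eta_{\vep_n}}\to0$ in $L^2$ for bounded $f,g$ and
any sequence $\vep_n\to0^+$.

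First, apply (\ref{eq:bilinear}) with $f=g=1$ and
$\chi(s)=\frac12\rme^{-\tau|s|-\ci\alpha s}$.  This gives
$\int_\Gamma\rho_\tau(\uom-\alpha)\le C$ for all $\tau>0$ and $\alpha\in\R$.  As
$\rho_\tau(0)=1/\tau$, every level set of $\uom$ in $\Gamma$ has measure zero.

Next, $\psi_\vep\in L^2(\R)$ is the Fourier--Plancherel transform of
\begin{align*}
 \theta_\vep(s):=\frac{\sign s}{\ci\pi}
 \int_{\vep|s|}^\infty\rmd y\,\frac{\sin y}y\,.
\end{align*}
These functions are uniformly bounded and tend to $(\sign s)/(2\ci)$ as
$\vep\to0^+$.  The transform of $\theta_\vep(s)\rme^{-\tau|s|}$ is the Poisson
integral $\psi_{\vep,\tau}:=\pi^{-1}\rho_\tau*\psi_\vep$.  It is bounded by
$1/\vep$ and, as $\tau\to0^+$, it converges to $\psi_\vep$ except at $\pm\vep$.
By dominated convergence we can choose $0<\tau_n\le\vep_n$ such that
$(\psi_{\vep_n,\tau_n}-\psi_{\vep_n})(\uom)\to0$ in $L^2(\Gamma)$.  We may
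therefore replace $\psi_{\vep_n}$ by $\psi_{\vep_n,\tau_n}$.  Now
$\psi_{\vep_n,\tau_n}-\eta_{\vep_n}=\hat\chi_n$ with
\begin{align*}
 \chi_n(s):=\theta_{\vep_n}(s)\,\rme^{-\tau_n|s|}
 -\frac{\sign s}{2\ci}\,\rme^{-\vep_n|s|}\,,
\end{align*}
and the second part of Lemma \ref{th:bilinear} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:equiv}(b)]
For $a,b,c\in L^\infty(\T^d)$, expanding $c$ in its Fourier series gives
\begin{align*}
 \int\rmd k_2\rmd k_3\,a(k_2)\,b(k_3)\,c(k_1+k_2-k_3)
 =\sum_{x\in\Z^d}\rme^{-\ci2\pi x\cdot k_1}\,
 \check a(-x)\,\check b(x)\,\check c(x)\,.
\end{align*}
If $F(k_2,k_3,k_4)$ is a character, then $\int\rmd k_2\rmd k_3\,\rme^{\ci s\uom}F$
is of this form up to a phase, and $\check a,\check b,\check c$ are translates
of $p_{\pm s}$.  By H\"older's inequality its modulus is at most
$\norm{p_s}_3^3$.  Since
$\rho_\vep(x)=\frac12\int\rmd s\,\rme^{-\vep|s|+\ci sx}$, it follows from (DR2)
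that $\av F_{\rho_\vep}$ converges uniformly in $k_1$, and that
\begin{align*}
 \av1_{\rho_\vep}\le M:=\frac12\int\rmd s\,\norm{p_s}_3^3\,.
\end{align*}
By this bound and the Stone--Weierstrass theorem, $\av F_{\rho_\vep}$ converges
uniformly for every continuous $F$.  For fixed $k_1$ the limit is a positive
functional of $F$, and the Riesz representation theorem provides $\nu_{k_1}$.

For $i=2,3,4$, the Cauchy--Schwarz inequality and the swaps (\ref{eq:swaps}) give
\begin{align*}
 \norm{\av{|f_i|}_{\rho_\vep}}_2^2\le M\int_\Gamma\rho_\vep(\uom)|f_i|^2
 =M\int_\Gamma\rho_\vep(\uom)|f_1|^2\le M^2\norm f_2^2\,.
\end{align*}
By trilinearity, $\av{f^n_2g^n_3h^n_4}_{\rho_\vep}\to\av{f_2g_3h_4}_{\rho_\vep}$
in $L^2$ as $n\to\infty$, uniformly in $\vep$.  For each $n$ the limit
$\vep\to0^+$ exists.  Hence both iterated limits exist in $L^2$ and are equal,
which is (\ref{eq:twolimits}).
\end{proof}

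\section{Nearest neighbor dispersion relation at $d\ge2$}\label{sec:nn}

We first prove Lemma \ref{th:bilinear} under (DR4), and then verify (DR4) for
nearest neighbor hopping.  Let $S_t$ be convolution with $p_t$, which is a
unitary group on $\ell^2(\Z^d)$.  We need a Strichartz estimate with a weight in
time.  Its proof is the standard $TT^*$ argument (see \cite{KT}, and \cite{SK}
for the lattice), and the integral inequality at its end is a special case of
\cite{SW}.

\begin{lemma}\label{th:strichartz}
If {\rm(DR4)} holds, then
$\int_\R\rmd t\,|t|^{-2/3}\norm{S_tu}_3^3\le C\norm u_2^3$ for all
$u\in\ell^2(\Z^d)$.
\end{lemma}

\begin{proof}
By (DR4), $\norm{S_t}_{\ell^1\to\ell^\infty}\le C|t|^{-2/3}$.  Riesz--Thorin
interpolation with unitarity gives
$\norm{S_t}_{\ell^{3/2}\to\ell^3}\le C|t|^{-2/9}$.  Let
$F:\R\setminus\{0\}\to\ell^{3/2}$ be continuous with compact support, and put
$\phi(t):=\norm{F(t)}_{3/2}$.  By duality it suffices to bound the left hand
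side of
\begin{align*}
 \Bigl\Vert\int\rmd t\,|t|^{-2/9}S_{-t}F(t)\Bigr\Vert_2^2
 \le C\int_{\R^2}\rmd t\,\rmd s\,\frac{\phi(t)\phi(s)}{|ts(t-s)|^{2/9}}
\end{align*}
by $C\norm\phi_{3/2}^2$.  Use $|t-s|\ge\bigl||t|-|s|\bigr|$ and substitute
$|t|=\rme^a$, $|s|=\rme^b$.  With
$\Psi(a):=\rme^{2a/3}(\phi(\rme^a)+\phi(-\rme^a))$, the double integral is then
at most
\begin{align*}
 \int_{\R^2}\rmd a\,\rmd b\,\Psi(a)\Psi(b)\,K(a-b)\,,\qquad
 K(a):=|2\sinh(a/2)|^{-2/9}\,.
\end{align*}
Here $K\in L^{3/2}(\R)$ and $\norm\Psi_{3/2}\le2\norm\phi_{3/2}$.  Young's
inequality bounds the integral by $\norm K_{3/2}\norm\Psi_{3/2}^2$, as required.
\end{proof}

\begin{proof}[Proof of Lemma \ref{th:bilinear} under {\rm(DR4)}]
For $f\in L^\infty(\T^d)$ put
\begin{align*}
 u^f_t:=S_t\check f\,,\qquad
 m_f(t):=|t|^{-2/9}\max_\pm\norm{u^f_{\pm t}}_3\,.
\end{align*}
By Lemma \ref{th:strichartz}, $\norm{m_f}_{L^3(\R)}\le C\norm f_2$.  For bounded
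$h,a,b,c$, Parseval's identity gives
\begin{align*}
 \int_\Gamma\rme^{\ci s\uom}\,h_1a_2b_3c_4
 =\sum_{x\in\Z^d}u^h_{-s}(x)\,u^a_{-s}(x)\,u^b_s(-x)\,u^c_s(-x)\,.
\end{align*}
In $\int_\Gamma\rme^{\ci s\uom}h_1f_ig_j$, one of $a,b,c$ is the constant $1$.
The corresponding factor is $p_{\pm s}$, which is bounded by $C|s|^{-2/3}$.
H\"older's inequality, first in $x$ and then in $s$, yields
\begin{align*}
 \Bigl|\int\rmd k_1\,h\,\av{f_ig_j}_{\hat\chi}\Bigr|
 \le C\int_\R\rmd s\,|\chi|\,m_h\,m_f\,m_g
 \le C\norm h_2\norm f_2\norm{\chi\,m_g}_{L^3(\R)}\,.
\end{align*}
Thus $\norm{\av{f_ig_j}_{\hat\chi}}_2\le C\norm f_2\norm{\chi\,m_g}_{L^3(\R)}$.
This implies (\ref{eq:bilinear}) and, by dominated convergence, the second claim
of the lemma.
\end{proof}

\begin{proposition}
For $d\ge2$ and $c\in\R$, the dispersion relation
$\omega(k)=c-\sum_{\nu=1}^d\cos(2\pi k^\nu)$ satisfies {\rm(DR1)} and
{\rm(DR4)}.  Hence Theorem \ref{th:main} applies to it.
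\end{proposition}

\begin{proof}
Condition (DR1) is clear.  For (DR4) we recall van der Corput's lemma
\cite[Ch.~VIII, \S1.2]{Stein}: if $m\ge2$ and a smooth real function $\phi$
satisfies $|\phi^{(m)}|\ge\lambda>0$ on an interval $I$, then
$|\int_I\rme^{\ci\phi}|\le c_m\lambda^{-1/m}$, where $c_m$ depends only on $m$.

Up to a phase, $p_t(x)$ is a product of $d$ integrals
$\frac1{2\pi}\int_0^{2\pi}\rmd q\,\rme^{\ci(nq+t\cos q)}$ with $n\in\Z$.  Split
$[0,2\pi]$ at the odd multiples of $\pi/4$.  On each piece, either the second or
the third derivative of $nq+t\cos q$ has modulus at least $|t|/\sqrt2$
throughout.  So each integral is bounded by $\min(1,C|t|^{-1/3})$, uniformly in
$n$, and (DR4) follows for $d\ge2$.
\end{proof}

For $d=2$ it is essential to do without (DR2), since no Lipschitz dispersion
relation satisfies it.  Indeed, $\norm{p_t}_2=1$ and
$\sum_x|x|^2|p_t(x)|^2\le Ct^2$.  For $|t|\ge1$, at least half of
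$\sum_x|p_t(x)|^2$ is therefore carried by $O(t^2)$ sites.  H\"older's
inequality then bounds $\norm{p_t}_3^3$ from below by a positive multiple of
$1/|t|$, which is not integrable.

\end{document}
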